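\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\renewcommand\Re{\operatorname{Re}}
\renewcommand\Im{\operatorname{Im}}
\newcommand\tr{\operatorname{tr}}
\newcommand\sgn{\operatorname{sgn}}
\newcommand\ep{\varepsilon}
\newcommand\cO{\mathcal{O}}
\newcommand\cE{\mathcal{E}}
\newcommand\cB{\mathcal{B}}

\begin{document}

\title{Exact Summation of Monodromy Data for the First Painlev\'e Transcendent: Applications to Nonlinear Eigenvalues}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Long, Jiang and Li expanded the Stokes multipliers of the first Painlev\'e equation to all orders for large real initial data. We turn their expansion into an exact formula. We evaluate its coefficients in closed form, determine their factorial growth, and prove that its Borel sum gives the Stokes multipliers uniformly for complex data, including data that approach a pole. On the three half-lines that carry the nonlinear eigenvalues of Bender and Komijani, the formula holds for data of any size. We prove that all complex eigenvalues with $y(0)=0$, and all those with $y'(0)=0$ and $\Re y(0)\le0$, are real and simple, and we obtain an exact quantization condition for every index $n\ge1$. The known large-$n$ series for the eigenvalues diverge, and their Borel sums miss the eigenvalues by an exponentially small amount, which we compute.
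\end{abstract}

\section{Introduction}

The Painlev\'e transcendents are nonlinear counterparts of the classical special functions. A basic task in their theory is to relate the parameters that describe one solution in different regimes. For the first Painlev\'e equation (PI)
\begin{equation}\label{PI}
y''=6y^2+t,
\end{equation}
Clarkson \cite{Cl} asked how the initial data $(y(0),y'(0))=(a,b)$ determine the behavior as $t\to-\infty$. Kapaev \cite{Ka} showed that this behavior can be read off from the Stokes multipliers $s_k$, which we define in Appendix~\ref{app}. A real solution is
\begin{equation}\label{types}
\text{oscillatory if }\Im s_0>0,\qquad \text{a separatrix if }s_0=0,\qquad \text{singular if }\Im s_0<0 .
\end{equation}
The problem is therefore to compute $s_k(a,b)$. Instead of $(a,b)$, one may prescribe a pole $p$ and the coefficient $H$ of $(t-p)^4$ in the Laurent series there.

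The leading behavior of the $s_k$ for large parameters was found in \cite{LLLZ,LL,LLW,HLL}. The most precise result known to us is that of Long, Jiang and Li \cite[Theorem 1]{LJL}. Write
\begin{equation}\label{data}
a=A\xi^{2/5},\qquad b=B\xi^{3/5},\qquad B^2=4(A^3+1).
\end{equation}
They prove that, for bounded real $A$ and $B$,
\begin{equation}\label{old}
s_1\sim i\exp\Big\{\sum_{s\ge0}2\alpha_s(A,B)\,\xi^{1-s}\Big\},\qquad \xi\to+\infty .
\end{equation}
We improve this result and its application to nonlinear eigenvalues.

\paragraph{Stokes multipliers}
Formula \eqref{old} says nothing about terms beyond all orders. Its coefficients are iterated integrals, and already $\alpha_2$ is evaluated only numerically in \cite{LJL}. The bound on $A$ also excludes a neighborhood of the curve $b^2=4a^3$, where a pole approaches the origin. We find all the coefficients by an algebraic recursion, show that the series always diverges, and prove that its Borel sum is exact. This holds for complex data and, after a shift of $b$, uniformly up to a pole at the origin.

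\paragraph{Nonlinear eigenvalues}
Following Bender and Komijani \cite{BK}, let $b_n^+$ and $b_n^-$ be the positive and negative zeros of $s_0(0,b)$, and let $a_n$ be the negative zeros of $s_0(a,0)$. We count each sequence from the origin. Put
\[
\kappa=\frac{2\sqrt3}{5}\,\mathrm B\Big(\frac12,\frac13\Big)=2.914\ldots,
\]
where $\mathrm B$ is the beta function. Confirming the numerical work \cite{BKW}, Corollaries 1 and 2 of \cite{LJL} produce sequences of eigenvalues with
\begin{equation}\label{oldev}
b_n^\pm\sim\pm2\Big(\frac{\pi N}{\kappa}\Big)^{3/5}\Big[1+\sum_{s\ge2}\frac{B_s^\pm}{N^s}\Big],\qquad
a_n\sim-\Big(\frac{\pi N}{\kappa}\Big)^{2/5}\Big[1+\sum_{s\ge1}\frac{A_s}{N^{2s}}\Big].
\end{equation}
Here $N=n-\frac16$, $n-\frac56$, $n-\frac12$ for $b_n^+$, $b_n^-$, $a_n$ respectively. Such an argument does not reach the low eigenvalues, does not exclude non-real ones, and fixes the index only up to a shift. Theorem~\ref{thm3} settles these three points. In particular, it gives an exact condition for each finite $n$ on the three half-lines. The corresponding question for the whole $(a,b)$-plane is raised in \cite[Section 5]{LL}.

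\medskip
Our tools come from exact WKB analysis \cite{Vo}. The passage from Sibuya's functional relation \cite{Si} to Cauchy integrals is familiar for polynomial oscillators \cite{DoT,Ma,IMS}. Bridgeland and Masoero \cite{BM} showed that the monodromy of the linear equation attached to PI solves a Riemann--Hilbert problem of the same kind. In view of these works and of general results such as \cite{Ni}, Borel summability for fixed generic $(A,B)$ and large $\xi$ is to be expected, and we claim no novelty for that principle. The contributions here are the closed forms, the sharp growth, the uniformity, and the results for data of arbitrary size. The recent papers \cite{AMNO,ALM} compute monodromy by Borel summation for a different family, the zero-parameter solutions. Theorem~\ref{thm3} is a nonlinear analogue of the reality theorem for the cubic oscillator \cite{DDT,Sh} (see also \cite{Ra}) and of its quantization condition \cite{DeT}. We do not revisit the large poles of the tritronqu\'ee solution, which are also treated in \cite{LJL}.

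Section~\ref{sec:main} states the results and derives their consequences for \eqref{oldev}. The lemmas on the Lax pair are proved in Section~\ref{sec:lem}, the summation theorems in Section~\ref{sec:sum}, and the reality theorem in Section~\ref{sec:real}.

\section{Main results}\label{sec:main}

Throughout, $\omega=e^{2\pi i/5}$, $\ep=e^{\pi i/3}$ and $\alpha_0=\kappa e^{-\pi i/6}$. The point $P=(A,B)$ ranges over the complex curve $\cE=\{B^2=4(A^3+1)\}$, which has the automorphism $\sigma(A,B)=(\ep^2A,-B)$ of order six. The parameter $\xi$ lies on the Riemann surface of the logarithm. For the data \eqref{data} we set
\[
X(\xi,P)=-is_1(a,b).
\]

\subsection{Estimates for the Lax pair}

At $t=0$, the substitution $\lambda=\xi^{2/5}z$, $\psi=\operatorname{diag}(\xi^{1/10},\xi^{-1/10})\varphi$ turns the linear system \eqref{lax} into
\begin{equation}\label{scaled}
\varphi'=\xi M\varphi,\qquad M(z)=\begin{pmatrix}-B&2(z^2+Az+A^2)\\2(z-A)&B\end{pmatrix}.
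\end{equation}
The eigenvalues of $M$ are $\pm w$, where $w=2h$ and $h=(1+z^3)^{1/2}$. We cut the plane along the three rays $z^3\le-1$ and take $h(0)=1$. Let $\Gamma$ run along rays from $\ep^2\infty$ to $0$ and then to $+\infty$. Define
\begin{equation}\label{rec}
R_0=\frac Mw,\qquad R_{s+1}=\frac{[M,R_s']}{4w^2}-\frac{M}{2w}\sum_{j=1}^{s}R_jR_{s+1-j}.
\end{equation}

\begin{lemma}\label{lem1}
There is a holomorphic function $C$ on $\cE$, without zeros, such that
\begin{equation}\label{exp}
X(\xi,P)=C(P)\,e^{2\alpha_0\xi+F(\xi,P)},\qquad F(\xi,P)\sim\sum_{s\ge2}2\alpha_s(P)\,\xi^{1-s}
\end{equation}
as $\xi\to\infty$, uniformly for $P$ in compact sets and $\arg\xi$ in compact subsets of $(-\frac\pi4,\frac{7\pi}{12})$. For $s\ge2$,
\begin{equation}\label{closed}
\alpha_s=\frac{1}{4(1-s)}\int_\Gamma\tr(MR_s)\,dz=\alpha_0\,p_s(A,B)+\frac{\sqrt3\,\pi}{\alpha_0}\,q_s(A,B),
\end{equation}
where $p_s$ and $q_s$ are polynomials with rational coefficients. In particular,
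\begin{equation}\label{a23}
\alpha_2=-\frac{5\alpha_0A}{288}-\frac{\sqrt3\,\pi}{60\alpha_0},\qquad \alpha_3=\frac{35\alpha_0B}{20736}.
\end{equation}
In the region $\frac{2\pi}3<\arg A<2\pi$ we have
\begin{equation}\label{ell}
C=e^{\ell},\qquad \ell(P)=-\frac B2\int_\Gamma\frac{dz}{(z-A)w},
\end{equation}
and $\ell\to\pm\pi i/3$ as $P\to(0,\pm2)$ within this region.
\end{lemma}

By uniqueness of asymptotic expansions, the $\alpha_s$ are those of \eqref{old}, and $C=e^{2\alpha_1}$. The sequences $b_n^+$, $b_n^-$, $a_n$ correspond respectively to
\begin{equation}\label{special}
P=(0,2),\ (0,-2),\ (-1,0),\qquad\text{where}\qquad C=e^{i\gamma},\quad \gamma=\frac\pi3,\ -\frac\pi3,\ 0 .
\end{equation}
The next two lemmas are not asymptotic.

\begin{lemma}\label{lem2}
For the points \eqref{special} and every real $\xi\ge1$, we have $X=e^{2\alpha_0\xi+i\gamma+F}$ with $|F|\le\frac{2}{3\xi}$.
\end{lemma}

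\begin{lemma}\label{lem3}
If $\Re b=0$ and $|\Im a|\ge2|\Re a|$, then $s_0(a,b)\ne0$.
\end{lemma}

\subsection{Exact summation of the Stokes multipliers}

The Borel transform of the series in \eqref{exp} is
\[
\cB(u,P)=\sum_{s\ge2}\frac{2\alpha_s(P)}{(s-2)!}\,u^{s-2}.
\]

\begin{theorem}\label{thm1}
The expansion \eqref{exp} holds in closed subsectors of $-\frac{2\pi}3<\arg\xi<\pi$. For each compact $K\subset\cE$ there is $\xi_0>0$ such that the following hold uniformly for $P\in K$.
\begin{enumerate}
\item[(i)] The function $\cB$ continues analytically to $-\frac\pi2<\arg u<\frac\pi6$, and
\begin{equation}\label{exact}
s_1=iC(P)\exp\Big\{2\alpha_0\xi+\int_0^\infty e^{-\xi u}\cB(u,P)\,du\Big\}
\end{equation}
for $|\arg\xi|<\frac\pi2$ and $\Re\xi>\xi_0$.
\item[(ii)] As $k\to\infty$,
\begin{equation}\label{late}
2\alpha_{k+1}(P)=-\frac{(k-1)!}{2\pi i\,(2\alpha_0)^k}\bigg\{\sum_{j=\pm1,\pm2}\frac{\sgn(j)\,\ep^{jk}}{C(\sigma^{-j}P)}+\cO\Big(\frac1k\Big)\bigg\}.
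\end{equation}
For every $P$ the series in \eqref{exp} diverges, and $\cB$ has radius of convergence $2\kappa$.
\item[(iii)] For real $\xi>\xi_0$, uniformly in $m\ge1$,
\[
F-\sum_{s=2}^{m}2\alpha_s\xi^{1-s}=\cO\Big(\frac{(m-1)!}{(2\kappa\xi)^m}\Big).
\]
The choice $m=\lfloor2\kappa\xi\rfloor$ gives the error $\cO(\xi^{-1/2}e^{-2\kappa\xi})$.
\end{enumerate}
\end{theorem}

To remove the bound on $A$, let $\cE_\infty=\{P\in\cE:|A|\ge2\}\cup\{\infty\}$. This is a closed disc in the coordinate $\tau$ given by $A=\tau^{-2}$, $B=-2\tau^{-3}(1+\tau^6)^{1/2}$. For $P\in\cE_\infty$ consider the data
\begin{equation}\label{data2}
a=A\xi^{2/5},\qquad b=B\xi^{3/5}-\frac1{2a}.
\end{equation}
At $P=\infty$ we take the solution with pole parameters $(p,H)=(0,-\frac17\xi^{6/5})$.

\begin{theorem}\label{thm2}
For the family \eqref{data2}, the expansion \eqref{exp} and all of Theorem~\ref{thm1} hold uniformly on $K=\cE_\infty$, with $C$ and $\alpha_s$ $(s\ge2)$ replaced by functions $\tilde C$ and $\tilde\alpha_s$ holomorphic on $\cE_\infty$. The function $\tilde C$ has no zeros, and
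\[
\tilde C(P)=C(P)\exp\Big(-\frac{5\alpha_0B}{12A}\Big),\qquad \tilde C(\infty)=-1 .
\]
\end{theorem}

\begin{remark}
The two theorems cover all solutions outside a set on which the $s_k$ are bounded. If $|a|^3\le27|\frac{b^2}4-a^3|$, use \eqref{data} with $|A|\le3$. Otherwise $b=\cO(|a|^{3/2})$, so for large $a$ the shift in \eqref{data2} changes $\frac{b^2}4-a^3$ by $\cO(|a|^{1/2})$, and \eqref{data2} applies. In both cases bounded $\xi$ gives bounded multipliers; for the second case see \eqref{WV}.

The theorems also give all five multipliers. By \eqref{sym}, the map $(\xi,P)\mapsto(\ep\xi,\sigma P)$ replaces $s_k$ by $s_{k-2}$, so we may assume $-\frac\pi3\le\arg\xi\le0$. Then \eqref{exact} gives $s_1$ and $s_{-1}=iX(\ep\xi,\sigma P)$, and \eqref{others} gives the rest.
\end{remark}

\subsection{Reality and exact quantization of the nonlinear eigenvalues}

For real $P$ and $\xi>0$, define real functions $\Lambda$ and $\Theta$ by
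\[
\Lambda(\xi)-i\Theta(\xi)=2\alpha_0\xi+\log C(P)+\int_0^\infty e^{-\xi u}\cB(u,P)\,du,
\]
with $\log C=i\gamma$ at the points \eqref{special}. Wherever \eqref{exact} holds, \eqref{freal} gives $s_0=ie^{-\Lambda}(2\cos\Theta-e^{-\Lambda})$. By \eqref{types}, the separatrix data there are exactly the solutions of
\begin{equation}\label{quant}
2\cos\Theta(\xi)=e^{-\Lambda(\xi)}.
\end{equation}
The same is true for the family \eqref{data2}.

\begin{theorem}\label{thm3}
\begin{enumerate}
\item[(i)] All zeros of the entire function $b\mapsto s_0(0,b)$ are real and simple. All zeros of $a\mapsto s_0(a,0)$ in $\Re a\le0$ are real and simple.
\item[(ii)] For the points \eqref{special}, the integral in \eqref{exact} converges, and \eqref{exact} holds, for all $\xi\neq0$ with $|\arg\xi|<\frac\pi2$.
\item[(iii)] For each of these points, let $\xi_1<\xi_2<\cdots$ be all the positive roots of \eqref{quant}. Then, respectively,
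\[
b_n^+=2\xi_n^{3/5},\qquad b_n^-=-2\xi_n^{3/5},\qquad a_n=-\xi_n^{2/5}\qquad\text{for every }n\ge1 .
\]
With $N=n-\frac12+\frac\gamma\pi$, we have $\xi_n>1$ and $|\kappa\xi_n-\pi N|<1/\xi_n$ for all $n\ge2$.
\end{enumerate}
\end{theorem}

Thus there is no shift of the index in \eqref{oldev}. We can also say exactly what those series represent. Let $\Xi(v)$ be the inverse of the function $v=\Theta(\xi)+\gamma$ for large $\xi$.

\begin{corollary}\label{cor}
The three series in \eqref{oldev} are divergent and Borel summable. For large $n$ their Borel sums are $\pm2\,\Xi(\pi N)^{3/5}$ and $-\Xi(\pi N)^{2/5}$, while the eigenvalues are given by the convergent series
\begin{equation}\label{trans}
\xi_n=\Xi(\pi N)+\sum_{m\ge1}\frac{(-1)^{nm}}{m!}\,\frac{d^{m-1}}{dv^{m-1}}\Big[\Xi'(v)\arcsin^m\Big(\tfrac12e^{-\Lambda(\Xi(v))}\Big)\Big]_{v=\pi N}.
\end{equation}
In particular,
\begin{equation}\label{shift}
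\xi_n-\Xi(\pi N)=\frac{(-1)^n}{2\kappa}\,e^{-\sqrt3\pi N}\big(1+\cO(N^{-1})\big).
\end{equation}
The first coefficients in \eqref{oldev} are
\begin{equation}\label{coef}
B_2^\pm=-\frac{\sqrt3}{100\pi},\qquad B_3^\pm=\mp\frac{7\kappa^3}{3456\pi^3},\qquad A_1=-\frac{\sqrt3}{150\pi}-\frac{\kappa^2}{144\pi^2}.
\end{equation}
\end{corollary}

\begin{proof}
By Theorem~\ref{thm1} and complex conjugation, $\Lambda$ and $\Theta$ continue analytically to large $\xi$ in closed subsectors of $|\arg\xi|<\frac{2\pi}3$. By the exponential bounds on $\cB$ in the proof of that theorem, $\Theta+\gamma$ is the Borel sum, in the directions $|\arg u|<\frac\pi6$, of
\begin{equation}\label{thetaseries}
\kappa\xi+\sum_{s\ge2}\theta_s\xi^{1-s},\qquad \theta_s=-2\Im\alpha_s .
\end{equation}
Borel summation in an arc of directions commutes with functional inversion and with substitution into convergent series \cite{Sa}. This gives the summability of \eqref{oldev} and identifies the sums.

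By \eqref{late}, the sequence $(2\kappa)^k\alpha_{k+1}/(k-1)!$ is, up to $o(1)$, a combination of $e^{ik\phi}$ for $\phi=\frac{5\pi}6,\frac\pi2,-\frac\pi6,-\frac\pi2$ with nonzero coefficients. Since $-\frac{5\pi}6$ is absent, the frequency $\frac{5\pi}6$ survives in the imaginary part. Hence \eqref{thetaseries} diverges. Convergence of a series in \eqref{oldev} would imply that of \eqref{thetaseries} by inversion, so those series diverge too.

Near $v=\pi N$, equation \eqref{quant} reads $v=\pi N+(-1)^n\arcsin(\frac12e^{-\Lambda(\Xi(v))})$. The last term is exponentially small on the disc $|v-\pi N|\le1$. Lagrange's inversion theorem and Theorem~\ref{thm3}(iii) therefore give \eqref{trans}. Since $\Lambda(\Xi(v))=\sqrt3\,v+\cO(1/v)$, we obtain \eqref{shift}. Finally, \eqref{a23} gives
\[
\theta_2=\frac{\sqrt3\,\pi}{60\kappa}-\frac{5\kappa A}{288},\qquad\theta_3=\frac{35\kappa B}{20736},\qquad
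\Xi(v)=\frac v\kappa\Big(1-\frac{\kappa\theta_2}{v^2}-\frac{\kappa^2\theta_3}{v^3}+\cO(v^{-4})\Big),
\]
and \eqref{coef} follows.
\end{proof}

\begin{remark}
The values $B_2^+=-0.00551328\ldots$ and $A_1\approx-0.0096518$ agree with the numerical fits of \cite{BKW} quoted in \cite[Section 1]{LJL}. The value $B_3^+\approx-0.0016$ corrects the number $0.29334$ quoted there.
\end{remark}

\section{Uniform estimates and proof of Lemmas \ref{lem1}--\ref{lem3}}\label{sec:lem}

We work with the system \eqref{scaled} and not with a scalar equation, so that no singularity appears at $z=A$. The eigenvectors are normalized by parallel transport, as in Kato's adiabatic theory.

\begin{proof}[Proof of Lemma \ref{lem1}]
\emph{Step 1: the eigenvectors.} For large $z$ near the positive axis put $e_\pm=v_\pm\,(m_\pm,1)^T$, where
\begin{equation}\label{frame}
m_\pm=\frac{-B\pm w}{2(z-A)},\qquad v_\pm=\pm\Big(\frac{z-A}{w}\Big)^{1/2}\exp\Big(\pm\frac B2\int_z^\infty\frac{dx}{(x-A)w(x)}\Big).
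\end{equation}
Differentiation gives $v_\pm'/v_\pm=-m_\pm'/(m_\pm-m_\mp)$. Hence
\begin{equation}\label{k}
Me_\pm=\pm we_\pm,\qquad\det(e_-,e_+)=1,\qquad e_\pm'=k_\pm e_\mp,\qquad k_\pm=\pm v_\pm^2m_\pm' .
\end{equation}
It follows that $e_\pm$ solve the linear equation $e'=\frac12R_0'R_0e$. They therefore extend holomorphically to all $z$ in the cut plane and all $P\in\cE$, and so do $k_\pm$.

Near $\ep^2\infty$, formula \eqref{frame} holds up to nonzero constant factors. So at both ends of $\Gamma$ the $k_\pm$ are convergent series in $z^{-1/2}$ of order $\cO(1/z)$. Let $\mathbf n(z)=2^{-1/2}(z^{1/4},-z^{-1/4})^T$. Then $e_-\sim\mathbf n$ at $+\infty$. We define $C(P)$ by
\[
iC(P)\,e_+\sim\mathbf n\qquad(z\to\infty,\ \arg z=\tfrac{2\pi}3).
\]
This function is holomorphic and has no zeros.

If $\frac{2\pi}3<\arg A<2\pi$, then $\arg(z-A)$ increases by $\frac{2\pi}{3}$ as $z$ runs backwards along $\Gamma$. Continuing $v_+$ along this path gives \eqref{ell}. Moreover,
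\[
\ell=-\frac B4\int_0^\infty\Big(\frac1{x-A}-\frac1{x-\ep^{-2}A}\Big)\frac{dx}{h(x)} .
\]
As $A\to0$ we may replace $h$ by $1$ with an error $o(1)$, and the integral then equals $-2\pi i/3$. This proves the stated limits.

\emph{Step 2: the recessive solutions.} Use the path $e^{-i\delta}\Gamma$ with $\delta=0,\frac\pi{12},-\frac\pi{12}$. On its outgoing ray $\arg(w\,dz)$ lies between $-\delta$ and $-\frac52\delta$, and on its incoming ray this range is shifted by $-\frac\pi3$. Hence $\Re(\xi w\,dz)\ge c|\xi w\,dz|$ with $c>0$ when $\arg\xi$ lies in a compact subset of
\[
(-\tfrac\pi6,\tfrac\pi2),\qquad(\tfrac\pi{24},\tfrac{7\pi}{12}),\qquad(-\tfrac\pi4,\tfrac{7\pi}{24}),
\]
respectively. Denote the initial and final ends of the path by $\infty_2$ and $\infty_0$, and consider
\begin{equation}\label{ie}
\begin{split}
r_-(z)&=\int_z^{\infty_0}e^{-2\xi\int_z^xw}\,(k_--k_+r_-^2)\,dx,\\
r_+(z)&=-\int_{\infty_2}^ze^{-2\xi\int_x^zw}\,(k_+-k_-r_+^2)\,dx.
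\end{split}
\end{equation}
These are integral forms of the Riccati equations
\begin{equation}\label{ric}
r_\pm'=\mp2\xi wr_\pm-k_\pm+k_\mp r_\pm^2 .
\end{equation}

Write $\langle z\rangle=1+|z|$, and let $l=\int_0^z|w\,dz|$ be signed length along the path. Then $1+|l|\asymp\langle z\rangle^{5/2}$ and $1+|l|\le(1+|l'|)(1+|l-l'|)$. Consequently the linear integral operators in \eqref{ie} map $\cO(\langle z\rangle^{-1})$ to $\cO(|\xi|^{-1}\langle z\rangle^{-5/2})$. For large $\xi$, the contraction principle gives solutions of the latter size, holomorphic in $\xi$.

Equations \eqref{ric} also have formal solutions $\sum_{s\ge1}r_{\pm,s}\xi^{-s}$ with $r_{\pm,s}=\cO(\langle z\rangle^{-5s/2})$. The sum of the first $m$ terms satisfies \eqref{ric} up to $\cO(|\xi|^{-m}\langle z\rangle^{-1})$. By the contraction estimate, it differs from $r_\pm$ by $\cO(|\xi|^{-m-1}\langle z\rangle^{-5/2})$. All these bounds are uniform for $P$ in compact sets.

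Let $S_\mp$ be the primitives of $w$ with $S_-=\frac45z^{5/2}+o(1)$ at $\infty_0$ and $S_+=-\frac45z^{5/2}+o(1)$ at $\infty_2$. By \eqref{k} and \eqref{ric}, the vectors
\begin{align*}
\varphi_-&=\exp\Big(-\xi S_-+\int_z^{\infty_0}k_+r_-\Big)(e_-+r_-e_+),\\
\varphi_+&=iC\exp\Big(\xi S_+-\int_{\infty_2}^zk_-r_+\Big)(e_++r_+e_-)
\end{align*}
solve \eqref{scaled}. Their behavior at $\infty_0$ and $\infty_2$ identifies them with the rescaled solutions $\psi_0$ and $\psi_2$ of \eqref{psi}. Also,
\[
S_+-S_-=(1-\ep^2)\int_0^\infty(w-2x^{3/2})\,dx=\frac65(1-\ep^2)\int_0^\infty\frac{dx}h=2\alpha_0 .
\]
Since $s_1=\det(\varphi_-,\varphi_+)$, we obtain $X=Ce^{2\alpha_0\xi+F}$, where for any $z$ on the path
\begin{equation}\label{F}
F=\int_z^{\infty_0}k_+r_--\int_{\infty_2}^zk_-r_++\log\big(1-r_+(z)r_-(z)\big).
\end{equation}
Letting $z\to\infty_2$ gives $F=\int k_+r_-\,dz$ over the whole path. Hence $F$ has an expansion of the form \eqref{exp}. The three sectors overlap, so the coefficients do not depend on $\delta$.

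\emph{Step 3: the coefficients.} Take $\delta=0$, and let a dot denote $\partial_\xi$. For $g=r_+/(1-r_+r_-)$, equations \eqref{ric} give
\[
g'=-(2\xi w+2k_+r_-)g-k_+,\qquad \dot r_-'=(2\xi w+2k_+r_-)\dot r_-+2wr_- .
\]
Thus $(g\dot r_-)'=2wgr_--k_+\dot r_-$. By Cauchy's estimate, $g\dot r_-$ vanishes at both ends of $\Gamma$. Therefore
\[
\dot F=\int_\Gamma\frac{2wr_+r_-}{1-r_+r_-}\,dz=\int_\Gamma\Big(\frac12\tr(MR)-w\Big)dz,
\]
where $R$ is the matrix defined by $R\varphi_\pm=\pm\varphi_\pm$.

This matrix satisfies $R'=\xi[M,R]$ and $R^2=I$. Its expansion $\sum R_s\xi^{-s}$ begins with $M/w$ and satisfies both equations formally. The first equation determines the part of $R_{s+1}$ that anticommutes with $M$, and the second determines the part that commutes with $M$. The result is \eqref{rec}, which proves the first equality in \eqref{closed}.

By \eqref{rec}, $\tr(MR_s)$ is an element of $\mathbb Q[A,B,z]$ divided by an odd power $h^m$. By the formula for $\dot F$, it is $\cO(z^{-7/2})$ for $s\ge2$, so it can be integrated monomial by monomial:
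\[
\int_\Gamma\frac{z^j\,dz}{h^m}=\frac{1-\ep^{2j+2}}3\,\mathrm B\Big(\frac{j+1}3,\frac m2-\frac{j+1}3\Big).
\]
This vanishes for $j\equiv2\pmod3$. For $j\equiv0$ and $j\equiv1$ it is a rational multiple of
\[
\int_\Gamma\frac{dz}h=\frac{5\alpha_0}3\qquad\text{and}\qquad\int_\Gamma\frac{z\,dz}{h^3}=\frac{8\sqrt3\,\pi}{15\alpha_0},
\]
respectively. This proves \eqref{closed}. Finally, $R_1=[M,M']/(4w^3)$, and
\[
\tr(MR_2)=\frac{8z-z^4+4A(1+z^3)}{w^5},\qquad\tr(MR_3)=-\frac B{w^5},
\]
which give \eqref{a23}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem2}]
On $\Gamma$ put $x=|z|$, so that $h=(1+x^3)^{1/2}$. We first show that
\begin{equation}\label{kb}
|k_\pm|\le\tfrac23h^{-2/3}\qquad\text{on }\Gamma .
\end{equation}
For $P=(0,2\nu)$ with $\nu=\pm1$, formulas \eqref{frame} and \eqref{k} give
\[
e_\pm=\frac1{\sqrt{2h}}\begin{pmatrix}(h\mp\nu)^{2/3}\\ \pm(h\pm\nu)^{1/3}\end{pmatrix},\qquad k_\pm=\frac{(h\mp\nu)^{1/3}(h\pm3\nu)}{4h^2},
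\]
where $(h-1)^{1/3}$ means $z(h+1)^{-1/3}$. On $[-1,1]$ we have $(1-u)^{1/3}|1+3u|\le2^{4/3}<\frac83$, and \eqref{kb} follows.

For $P=(-1,0)$ we have $k_\pm=(z^2+2z-2)/(4h^2)$. It suffices to show that $|z^2+2z-2|^2\le7T$, where $T=(1+x^3)^{4/3}$. On the positive ray the left side is $x^4+4x^3-8x+4\le5T$. On the other ray it is $Q=x^4-2x^3+6x^2+4x+4$. Using $T\ge1+\frac43x^3$ for $x\le1$ and $T\ge x+x^4$ for $x\ge1$, we find
\begin{align*}
7T-Q&\ge3-4x(1-x^2)-6x^2(1-x)>0&&(x\le1),\\
7T-Q&\ge6x^4+2x^3-6x^2+3x-4>0&&(x\ge1).
\end{align*}
This proves \eqref{kb}.

Now solve \eqref{ie} for $r_-$ on the outgoing ray only, and for $r_+$ on the incoming ray only. The kernel has modulus $\exp(-4\rho\int h\,dx)$, with $\rho=\xi$ and $\rho=\xi/2$ respectively, so $\rho\ge\frac12$. Since $h$ increases, the integral operator maps functions bounded by $h^{-2/3}$ to functions bounded by $h^{-5/3}/(4\rho)$. Consider the set of continuous functions with
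\[
|r|\le\frac{h^{-5/3}}{5\rho}\le\frac25 .
\]
The right side of \eqref{ie} preserves this set, because $\frac23(1+\frac4{25})\frac14<\frac15$. It is a contraction there in the supremum norm, with constant at most $\frac4{15}$. Formula \eqref{F} at $z=0$ and the bound $\int_0^\infty(1+x^3)^{-7/6}dx\le\frac75$ now give
\[
|F|\le\frac23\cdot\frac75\Big(\frac1{5\xi}+\frac2{5\xi}\Big)-\log\Big(1-\frac2{25\xi^2}\Big)\le\Big(\frac{14}{25}+\frac2{23}\Big)\frac1\xi<\frac2{3\xi}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem3}]
If $s_0=0$, then $\psi_1=\psi_{-1}=(\phi_1,\phi_2)^T$ decays at both ends of the line $\lambda=a+ix$, $x\in\mathbb R$. Since $ib$ is real, \eqref{lax} gives
\[
\frac d{dx}\Im(\phi_1\overline{\phi_2})=2\Re(\lambda^2+a\lambda+a^2)\,|\phi_2|^2 .
\]
On this line,
\[
\Re(\lambda^2+a\lambda+a^2)=-\big(x+\tfrac32\Im a\big)^2-\tfrac34\big((\Im a)^2-4(\Re a)^2\big),
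\]
which is negative for all but at most one $x$. Integrating over $\mathbb R$ gives $\phi_2\equiv0$. Then $\phi_1\equiv0$ as well, a contradiction.
\end{proof}

\section{The functional relation and proof of Theorems \ref{thm1} and \ref{thm2}}\label{sec:sum}

\begin{proof}[Proof of Theorem \ref{thm1}]
Enlarge $K$ so that $\sigma K=K$. In this proof we regard $X$ and $F$ as functions of $\zeta=2\alpha_0\xi$, with $\arg\zeta=\arg\xi-\frac\pi6$. Lemma~\ref{lem1} covers $|\arg\zeta|<\frac{5\pi}{12}$.

\emph{Step 1: enlarging the sector.} The map $(\zeta,P)\mapsto(\ep\zeta,\sigma P)$ sends $(a,b)$ to $(\omega^2a,\omega^{-2}b)$. Hence \eqref{cyc} and \eqref{sym} give
\begin{equation}\label{Y}
X(\ep\zeta,\sigma P)\,X(\ep^{-1}\zeta,\sigma^{-1}P)=1-X(\zeta,P).
\end{equation}
Letting $\zeta\to+\infty$ and using $\ep+\ep^{-1}=1$, we find
\begin{equation}\label{CC}
C(\sigma P)\,C(\sigma^{-1}P)=-C(P).
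\end{equation}
Suppose that \eqref{exp} is known at $\zeta$ and $\ep^{-1}\zeta$, and that $|\arg\zeta|<\frac\pi2$. The term $1$ in \eqref{Y} is then exponentially negligible, so we obtain an expansion of the same form at $\ep\zeta$. One application reaches the arguments in $(\frac\pi4,\frac{3\pi}4)$, and a second reaches those in $(\frac\pi4,\frac{5\pi}6)$. The coefficients are unchanged because the sectors overlap. Negative arguments are treated in the same way. Thus \eqref{exp} holds in closed subsectors of $|\arg\zeta|<\frac{5\pi}6$, as claimed.

\emph{Step 2: a Cauchy representation.} Put $L=\log(1-1/X)$. This function is holomorphic when $|\arg\zeta|<\frac\pi2$ and $\Re\zeta$ is large, and there
\begin{equation}\label{L}
L(\zeta,P)=-C(P)^{-1}e^{-\zeta}\big(1+\cO(1/\zeta)\big).
\end{equation}
Set $F_j(\zeta)=F(\ep^{-j}\zeta,\sigma^{-j}P)$ and $L_j(\zeta)=L(\ep^{-j}\zeta,\sigma^{-j}P)$. Here \eqref{L} is understood in closed subsectors, and $L=\cO(e^{-\Re\zeta})$ holds in the whole half-plane. By \eqref{Y} and \eqref{CC},
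\[
F_{j-1}+F_{j+1}-F_j=L_j\qquad\text{for large $\zeta$ with }|\arg\zeta-\tfrac{j\pi}3|\le\tfrac{5\pi}{12}.
\]
Adding two consecutive relations gives $F_0+F_{\pm3}=L_{\pm1}+L_{\pm2}$ near $\arg\zeta=\pm\frac{2\pi}3$. Fix a large $\varrho$, and for $|\zeta|>\varrho$ define
\[
\mathcal F=\begin{cases}
F_0,&|\arg\zeta|<\frac\pi3,\\
F_0-L_{\pm1},&\frac\pi3<\pm\arg\zeta<\frac{2\pi}3,\\
-F_{\pm3},&\frac{2\pi}3<\pm\arg\zeta\le\pi .
\end{cases}
\]
Since $\sigma^3=\sigma^{-3}$, this function is holomorphic across the negative axis. For $j=\pm1,\pm2$, it jumps by $-\sgn(j)L_j$ when the ray $\arg\zeta=\frac{j\pi}3$ is crossed counterclockwise. By the Plemelj formula,
\begin{equation}\label{cauchy}
\mathcal F(\zeta)=G(\zeta)+\sum_{j=\pm1,\pm2}\frac{\sgn j}{2\pi i}\int_\varrho^\infty\frac{L(x,\sigma^{-j}P)}{\ep^{-j}\zeta-x}\,dx,
\end{equation}
where $G$ is holomorphic in $|\zeta|>\varrho$. Both $\mathcal F$ and the integrals are uniformly $\cO(1/\zeta)$ for $|\zeta|\ge2\varrho$; near the rays one deforms the contour slightly. Hence $G=\sum_{k\ge1}G_k\zeta^{-k}$ with $G_k=\cO((2\varrho)^k)$, uniformly on $K$.

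\emph{Step 3: coefficients and remainders.} Expanding the kernels in \eqref{cauchy} gives
\begin{equation}\label{mom}
2\alpha_{k+1}(2\alpha_0)^k=G_k+\sum_j\frac{\sgn(j)\,\ep^{jk}}{2\pi i}\int_\varrho^\infty x^{k-1}L(x,\sigma^{-j}P)\,dx .
\end{equation}
Together with \eqref{L}, this proves \eqref{late}. The sum in \eqref{late} is periodic in $k$. It is not identically zero, because the four sequences $\ep^{jk}$ are linearly independent. This proves (ii).

For $\xi>0$ we have $\arg\zeta=-\frac\pi6$, so $|\ep^{-j}\zeta-x|\ge|\zeta|/2$. After $m-1$ terms, the remainder of each integral in \eqref{cauchy} is therefore $\cO\big(|\zeta|^{-m}\int_0^\infty x^{m-1}e^{-x}dx\big)$. The remainder of $G$ is $\cO((2\varrho/|\zeta|)^m)$ for $|\zeta|\ge4\varrho$. This proves (iii).

\emph{Step 4: summation.} By \eqref{mom}, for small $v$,
\[
2\alpha_0\,\cB(2\alpha_0v,P)=\sum_{k\ge1}\frac{G_kv^{k-1}}{(k-1)!}+\sum_j\frac{\sgn(j)\,\ep^j}{2\pi i}\int_\varrho^\infty e^{\ep^jxv}L(x,\sigma^{-j}P)\,dx .
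\]
The first sum is entire of exponential type. In the $j$-th integral, turn the contour to $\varrho+e^{i\theta\sgn j}[0,\infty)$ with $\frac\pi3<\theta<\frac\pi2$. For $|\arg v|<\theta-\frac\pi6$ we have $\Re(\ep^je^{i\theta\sgn j}v)<0$. So each integral is holomorphic and $\cO(e^{\varrho|v|})$ in that sector. Letting $\theta\to\frac\pi2$ gives the continuation to $|\arg v|<\frac\pi3$, that is, to $-\frac\pi2<\arg u<\frac\pi6$, with exponential bounds in closed subsectors.

For large $\xi>0$, multiply by $e^{-\zeta v}$ and integrate along $\arg v=\frac\pi6$. Fubini's theorem gives the right side of \eqref{cauchy} with the turned contours. They can be turned back, because the pole $x=\ep^{-j}\zeta$ and the $j$-th contour lie on opposite sides of the real axis. This proves \eqref{exact} for large $\xi>0$, and then for $\Re\xi>\xi_0$ by analytic continuation.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
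Use Painlev\'e's classical coordinates
\[
y=W^{-2},\qquad y'=-2W^{-3}-\tfrac12tW-\tfrac12W^2+VW^3 .
\]
They turn \eqref{PI} into a polynomial system for $(W,V)$, with $W'=1+\frac14tW^4+\frac14W^5-\frac12VW^6$. The value $W(0)=0$ corresponds to a pole at $0$ with $H=V(0)/7$. The multipliers can be evaluated at a nearby time at which $W\ne0$, so they are entire functions of $(W(0),V(0))$. For the family \eqref{data2},
\begin{equation}\label{WV}
W(0)=\tau\xi^{-1/5},\qquad V(0)=-2\xi^{6/5}\,\frac{(1+\tau^6)^{1/2}-1}{\tau^6}.
\end{equation}
Hence $\tilde X=-is_1$ is holomorphic in $|\tau|<1$.

On the circle $|A|=\frac32$, rewrite \eqref{data2} in the form \eqref{data} with parameters $(\xi_*,P_*)$. Then
\[
\xi_*=\xi\Big(1-\frac B{4A\xi}+\frac1{16A^2\xi^2}\Big)^{5/6}=\xi-\frac{5B}{24A}+\cO(\xi^{-1}),
\]
and $P_*=P+\cO(1/\xi)$ is holomorphic in $1/\xi$. By Lemma~\ref{lem1}, $\tilde Xe^{-2\alpha_0\xi}$ has a full expansion in powers of $1/\xi$, uniformly on the circle, with leading term $\tilde C$. The maximum principle, applied one order at a time, extends this expansion uniformly to the enclosed disc, with holomorphic coefficients.

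The map $\sigma$ acts on the disc by $\tau\mapsto\tau/\ep$. The map $(\xi,P)\mapsto(\ep\xi,\sigma P)$ still sends $(a,b)$ to $(\omega^2a,\omega^{-2}b)$. So $\tilde X$ satisfies \eqref{Y} and $\tilde C$ satisfies \eqref{CC}. On the circle $\tilde C\neq0$, and two applications of \eqref{CC} give $\tilde C(P)\tilde C(\sigma^3P)=1$. This identity persists in the disc, so $\tilde C$ has no zeros there. At the fixed point $\tau=0$, \eqref{CC} gives $\tilde C=-1$.

We now have \eqref{exp} and \eqref{Y} for $\tilde X$ on $\cE_\infty$. The proof of Theorem~\ref{thm1} used nothing else, so it applies unchanged.
\end{proof}

\section{Counting zeros and proof of Theorem \ref{thm3}}\label{sec:real}

Put $f(a,b)=-is_0(a,b)$. This entire function is real for real data, and $f(0,0)>0$ by \eqref{origin}. We find real zeros from sign changes, and then use the argument principle to show that there are no others. Let $\rho_n=n\pi/\kappa$, with $n$ large.

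\medskip
\emph{Step 1: real zeros.} Fix one of the points \eqref{special}, and regard $f$ as a function of $\xi\ge0$. By \eqref{freal}, it has the sign of $2\Re X-1$. Put
\[
x_0=0,\qquad x_k=\max\{1,(k\pi+\gamma)/\kappa\}\quad(k\ge1).
\]
Then $\kappa x_k-\gamma=k\pi$ for $k\geq1$, except when $k=1$ and $\gamma=-\frac\pi3$. In that case $0<\kappa x_1-\gamma-\pi<0.83$. Since $0.83+\frac23<\frac\pi2$, Lemma~\ref{lem2} gives $\Re X(x_k)<0$ for all odd $k$. For even $k\ge2$ it gives $\Re X(x_k)\ge e^{\sqrt3\kappa-2/3}\cos\frac23>\frac12$.

Thus $(-1)^kf(x_k)>0$ for all $k\ge0$, and each interval $(x_{k-1},x_k)$ contains a zero. For large $n$ we also have $x_{n-1}<\rho_n$ and $(-1)^nf(\rho_n)>0$, because $\cos\gamma\ge\frac12$. So there are at least $n$ distinct zeros with $0<\xi<\rho_n$.

\medskip
\emph{Step 2: the argument on two arcs.} By \eqref{sym},
\begin{equation}\label{fX}
f(a,b)=X(\xi,P)\qquad\text{when}\qquad(\omega a,\omega^{-1}b)=(A\xi^{2/5},B\xi^{3/5}).
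\end{equation}
In this parametrization consider the following arcs, on which $|\xi|=\rho_n$:
\begin{align*}
\mathrm{I}:&\quad a=0,\quad b=2\omega\xi^{3/5},&&P=(0,2),&&-\tfrac{2\pi}3\le\arg\xi\le\pi,\\
\mathrm{II}:&\quad b=0,\quad a=-\omega^{-1}\xi^{2/5},&&P=(-1,0),&&-\tfrac\pi4\le\arg\xi\le\pi .
\end{align*}
Arc I is the semicircle $0\le\arg b\le\pi$, and arc II is the quarter circle $\frac\pi2\le\arg a\le\pi$. Put $E=e^{2\alpha_0\xi+i\gamma}$. We claim that $\Re(f/E)>0$ on both arcs for large $n$.

Away from the real endpoints, $f/E\to1$ by Theorem~\ref{thm1}. Near a real endpoint, write $\xi=\ep^{-2}\eta$ with $\Im\eta\ge0$, or $\xi=e^{\pi i}\eta$ with $\Im\eta\le0$, where $|\arg\eta|$ is small. The data then have the form \eqref{data} with parameter $\eta$ and one of the points \eqref{special}. Its phase is $\gamma'=\gamma$ in the first case and $\gamma'=-\gamma$ in the second. Lemma~\ref{lem1}, \eqref{cyc} and \eqref{others} give
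\[
f=e^{-\sqrt3\kappa\eta}\Big\{e^{i(\kappa\eta-\gamma')}(1+o(1))+e^{-i(\kappa\eta-\gamma')}(1+o(1))\Big\}.
\]
In each case the larger of the two exponential terms is $E$. Hence
\[
f/E=1+e^{\pm2i(\kappa\eta-\gamma')}+o(1),\qquad\pm\Im\eta\ge0 .
\]
If $|\Im\eta|\ge1$, the exponential has modulus at most $e^{-2\kappa}$. If $|\Im\eta|\le1$, then $\kappa\Re\eta=n\pi+o(1)$, and its real part is at least $-\frac12+o(1)$, because $\cos2\gamma'\ge-\frac12$. This proves the claim.

It follows that
\[
\vartheta=\Im(2\alpha_0\xi)+\gamma+\operatorname{Arg}(f/E)
\]
is a continuous argument of $f$ on each arc. At a real endpoint it is a multiple of $\pi$, and it differs from $\Im(2\alpha_0\xi)$ by less than $\frac\pi3+\frac\pi2$. Therefore
\begin{equation}\label{ends}
\vartheta=-n\pi\ \text{ at }\arg\xi=-\tfrac{2\pi}3,\qquad\vartheta=n\pi\ \text{ at }\arg\xi=\pi .
\end{equation}

\medskip
\emph{Step 3: the zeros of $f(0,b)$.} By \eqref{ends} and reflection in the real axis, $f(0,b)$ has exactly $2n$ zeros in $|b|<2\rho_n^{3/5}$, counted with multiplicity. Step 1 provides $n$ positive and $n$ negative ones. As $n$ is arbitrarily large, all zeros are real and simple.

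\medskip
\emph{Step 4: the zeros of $f(a,0)$.} Here we also need the change of argument along the imaginary $a$-axis, which we obtain from that along the imaginary $b$-axis. By Lemma~\ref{lem3}, $f$ has no zeros on the quadrant $\Pi=\{(i\mu,i\beta):\mu,\beta\ge0\}$. Let $\vartheta_0$ be its continuous argument on $\Pi$ with $\vartheta_0(0,0)=0$.

By Step 3, the left half of the $b$-disc contains $n$ zeros. So $\arg f$ increases by $n\pi$ along the path that goes from $0$ up to arc I and then follows that arc to the negative axis. By \eqref{ends}, this means that $\vartheta_0=\vartheta$ at the point where arc I meets $\Pi$.

Join this point to the initial point of arc II by the curve $|\frac14\beta^2-i\mu^3|=\rho_n^{6/5}$ in $\Pi$. On this curve \eqref{fX} holds with
\[
\xi^{6/5}=e^{\pi i/5}\big(\tfrac14\beta^2-i\mu^3\big).
\]
Here $\arg\xi$ decreases from $\frac\pi6$ to $-\frac\pi4$, while $P$ moves from $(0,2)$ to $(-1,0)$ with $|A|\le1$ and $\frac{5\pi}6\le\arg A\le\pi$. By Lemma~\ref{lem1}, $f=e^{2\alpha_0\xi+\ell(P)+F}$ on the curve, where $F=o(1)$ and $\ell$ varies continuously from $\pi i/3$ to $0$. The imaginary part of this exponent is a continuous argument of $f$, and it equals $\vartheta$ at both ends. Hence $\vartheta_0=\vartheta$ at the initial point of arc II as well.

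By \eqref{ends}, $\arg f(a,0)$ therefore increases by $n\pi$ along the path that goes from $0$ up to arc II and then follows that arc. By reflection, the half-disc $\Re a\le0$, $|a|<\rho_n^{2/5}$ contains exactly $n$ zeros. Step 1 provides $n$ negative ones. This completes the proof of (i).

\medskip
\emph{Step 5: proof of (ii) and (iii).} Let $|\arg\xi|<\frac\pi2$. For $P=(0,\pm2)$, we have $X=f(0,\pm2\omega\xi^{3/5})$ with a non-real second argument, so $X\neq0$ by (i). For $P=(-1,0)$, we have $X=f(a,0)$ with $\frac{2\pi}5<\arg a<\frac{4\pi}5$. This is nonzero by (i) and Lemma~\ref{lem3}, since $\tan\frac{2\pi}5>2$.

So $F$ extends holomorphically to $\Re\xi>0$. By Theorem~\ref{thm1}, $F=2\alpha_2/\xi+\cO(\xi^{-2})$ at infinity in the closed half-plane. Inverting the Laplace transform in \eqref{exact} and shifting the contour, we get
\[
\cB(u,P)=2\alpha_2+\frac1{2\pi i}\int_{c-i\infty}^{c+i\infty}e^{\xi u}\Big(F-\frac{2\alpha_2}\xi\Big)d\xi=\cO(e^{cu}),\qquad u>0,
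\]
for every $c>0$. The integral in \eqref{exact} thus converges for $\Re\xi>0$, and (ii) follows by analytic continuation.

Consequently the positive roots of \eqref{quant} are exactly the zeros found in Step 1, and $x_{n-1}<\xi_n<x_n$. Let $n\ge2$, so that $\xi_n>1$. By Lemma~\ref{lem2}, $\Theta(\xi_n)$ lies within $\frac23$ of the interval $[(n-1)\pi,n\pi]$, and
\[
0<\cos\Theta(\xi_n)\le\tfrac12e^{2/3-\sqrt3\kappa\xi_n}<\frac1{100\,\xi_n}.
\]
Hence $|\Theta(\xi_n)-(n-\frac12)\pi|<\frac1{3\xi_n}$. Lemma~\ref{lem2} also gives $|\Theta(\xi_n)-\kappa\xi_n+\gamma|\le\frac2{3\xi_n}$. Adding the two bounds proves (iii). \qed

\appendix
\section{Monodromy data of PI}\label{app}

We use the normalization of \cite{KK,LJL}. Equation \eqref{PI} is the compatibility condition of
\begin{equation}\label{lax}
\frac{\partial\psi}{\partial\lambda}=\begin{pmatrix}-y'&2\lambda^2+2y\lambda+2y^2+t\\2(\lambda-y)&y'\end{pmatrix}\psi,\qquad
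\frac{\partial\psi}{\partial t}=\begin{pmatrix}0&\lambda+2y\\1&0\end{pmatrix}\psi .
\end{equation}
This is the system that results from (A.1) and (A.2) of \cite{LJL}; the signs of $y'$ and $t$ are misprinted in (A.3) there.

The following facts are standard \cite{Ka,KK,FIKN}. For each $k\in\mathbb Z$ there is a unique solution $\psi_k$ of the first equation that is recessive in $|\arg\lambda-\frac{2\pi k}5|<\frac\pi5$ and satisfies there
\begin{equation}\label{psi}
\psi_k\sim\frac1{\sqrt2}\begin{pmatrix}\lambda^{1/4}\\(-1)^{k+1}\lambda^{-1/4}\end{pmatrix}\exp\Big\{(-1)^{k+1}\Big(\frac45\lambda^{5/2}+t\lambda^{1/2}\Big)\Big\}.
\end{equation}
The Stokes multipliers are defined by $\psi_{k+1}=\psi_{k-1}+s_k\psi_k$. Since $\det(\psi_0,\psi_1)=1$, we have $s_1=\det(\psi_0,\psi_2)$. The $s_k$ are entire in $(t,y,y')$ and constant along solutions of \eqref{PI}. At $t=0$, the functions $f_k=-is_k$ satisfy
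\begin{equation}\label{cyc}
f_{k+5}=f_k,\qquad f_k=1-f_{k+2}f_{k+3},\qquad f_{-k}(a,b)=\overline{f_k(\bar a,\bar b)} .
\end{equation}

These relations imply
\begin{equation}\label{others}
f_{\pm1}f_{\pm2}=1-f_{\mp1},\qquad f_0f_1f_{-1}=f_1+f_{-1}-1 .
\end{equation}
For real data $f_{-1}=\overline{f_1}$. The last identity then shows that $X=f_1$ does not vanish and that
\begin{equation}\label{freal}
f_0=\frac{2\Re X-1}{|X|^2}.
\end{equation}

Finally, let $D=\operatorname{diag}(e^{\pi i/10},-e^{-\pi i/10})$. At $t=0$, the vector $D\psi_k(\omega^{-1}\lambda;\omega^{-1}a,\omega b)$ solves the first equation of \eqref{lax} with data $(a,b)$. By \eqref{psi}, it equals $\psi_{k+1}(\lambda;a,b)$. Hence
\begin{equation}\label{sym}
s_{k+1}(a,b)=s_k(\omega^{-1}a,\omega b).
\end{equation}
For $a=b=0$ this gives $\psi_{k+1}(0)=D\psi_k(0)$. Since $D^2=I+(\tr D)D$, we conclude that
\begin{equation}\label{origin}
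s_k(0,0)=\tr D=2i\sin\frac\pi{10}.
\end{equation}

\begin{thebibliography}{99}
\small
\bibitem{ALM} M. Alameddine, S. Laub and O. Marchal, Borel summation, exact WKB and the direct monodromy problem for the six Painlev\'e equations, arXiv:2612.07304.
\bibitem{AMNO} M. Alameddine, O. Marchal, N. Nikolaev and N. Orantin, The WKB Riemann--Hilbert problem for the Painlev\'e I system, arXiv:2610.20123.
\bibitem{BK} C. M. Bender and J. Komijani, Painlev\'e transcendents and PT-symmetric Hamiltonians, arXiv:1502.04089.
\bibitem{BKW} C. M. Bender, J. Komijani and Q.-H. Wang, Nonlinear eigenvalue problems for generalized Painlev\'e equations, arXiv:1903.10640.
\bibitem{BM} T. Bridgeland and D. Masoero, On the monodromy of the deformed cubic oscillator, arXiv:2006.10648.
\bibitem{Cl} P. A. Clarkson, Painlev\'e equations---nonlinear special functions, J. Comput. Appl. Math. 153 (2003), 127--140.
\bibitem{DeT} E. Delabaere and D. T. Trinh, Spectral analysis of the complex cubic oscillator, J. Phys. A 33 (2000), 8771--8796.
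\bibitem{DDT} P. Dorey, C. Dunning and R. Tateo, Spectral equivalences, Bethe ansatz equations, and reality properties in PT-symmetric quantum mechanics, J. Phys. A 34 (2001), 5679--5704.
\bibitem{DoT} P. Dorey and R. Tateo, Anharmonic oscillators, the thermodynamic Bethe ansatz and nonlinear integral equations, J. Phys. A 32 (1999), L419--L425.
\bibitem{FIKN} A. S. Fokas, A. R. Its, A. A. Kapaev and V. Yu. Novokshenov, \emph{Painlev\'e Transcendents: The Riemann--Hilbert Approach}, Amer. Math. Soc., 2006.
\bibitem{HLL} Y. Huang, Y.-T. Li and W.-G. Long, Classification of the real Painlev\'e I transcendents by zeros and connection problem: an asymptotic study, arXiv:2506.03648.
\bibitem{IMS} K. Ito, M. Mari\~no and H. Shu, TBA equations and resurgent quantum mechanics, JHEP 01 (2019), 228.
\bibitem{Ka} A. A. Kapaev, Asymptotic behavior of the solutions of the Painlev\'e equation of the first kind, Differential Equations 24 (1988), 1107--1115.
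\bibitem{KK} A. A. Kapaev and A. V. Kitaev, Connection formulae for the first Painlev\'e transcendent in the complex domain, Lett. Math. Phys. 27 (1993), 243--252.
\bibitem{LJL} W.-G. Long, Y.-J. Jiang and Y.-T. Li, Full asymptotic expansion of monodromy data for the first Painlev\'e transcendent: applications to connection problems, arXiv:2405.19115.
\bibitem{LL} W.-G. Long and Y.-T. Li, Connection problem of the first Painlev\'e transcendents with large initial data, arXiv:2301.07954.
\bibitem{LLLZ} W.-G. Long, Y.-T. Li, S.-Y. Liu and Y.-Q. Zhao, Real solutions of the first Painlev\'e equation with large initial data, arXiv:1612.01350.
\bibitem{LLW} W.-G. Long, Y.-T. Li and Q.-H. Wang, Connection problem of the first Painlev\'e transcendent between poles and negative infinity, arXiv:2112.09528.
\bibitem{Ma} D. Masoero, Y-system and deformed thermodynamic Bethe ansatz, arXiv:1005.1046.
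\bibitem{Ni} N. Nikolaev, Existence and uniqueness of exact WKB solutions for second-order singularly perturbed linear ODEs, Comm. Math. Phys. 400 (2023), 463--517.
\bibitem{Ra} T. Ramond, Odd PT-symmetric oscillators: counting and reality of the spectrum through cross-ratios, arXiv:2612.06010.
\bibitem{Sa} D. Sauzin, Introduction to 1-summability and resurgence, arXiv:1405.0356.
\bibitem{Sh} K. C. Shin, On the reality of the eigenvalues for a class of PT-symmetric oscillators, Comm. Math. Phys. 229 (2002), 543--564.
\bibitem{Si} Y. Sibuya, \emph{Global Theory of a Second Order Linear Ordinary Differential Equation with a Polynomial Coefficient}, North-Holland, 1975.
\bibitem{Vo} A. Voros, The return of the quartic oscillator. The complex WKB method, Ann. Inst. H. Poincar\'e A 39 (1983), 211--338.
\end{thebibliography}

\end{document}
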